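\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm,fullpage,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{rmk}[theorem]{Remark}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{definition}[theorem]{Definition}

\newcommand\RT{\mathrm{RT}}
\newcommand\RF{\mathrm{RF}}
\newcommand\ex{\mathrm{ex}}
\newcommand{\ep}{\varepsilon}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\one}{\mathbf{1}}

\title{On the multicolor Erd\H os-Rothschild problem\\ in Ramsey-Tur\'an theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Balogh, Liu and Sharifzadeh studied the maximum number of $r$-edge-colorings with no monochromatic $K_k$ among $n$-vertex graphs with independence number $o(n)$. They gave its exponent for $r=2$ and for $r=k=3$. We determine the exponent for all $r$ and $k$, as the value of an explicit finite optimization problem.

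For three colors, we solve this problem in closed form when $k=4$, and when $k\equiv 1\pmod{22}$ and $k\ge 45$. In the latter case the maximum is $3^{(1-\rho/(k-1))n^2/2+o(n^2)}$ for an explicit transcendental number $\rho=1.32813\ldots$, and this is an upper bound for every $k$. In particular, the natural extension of the two-color formula is false. For every fixed $r\ge3$, we find the exponent explicitly up to an error $O(k^{-2})n^2$.
\end{abstract}

\section{Introduction}
Ramsey-Tur\'an theory, which goes back to Erd\H os and S\'os~\cite{ES}, asks how the answer to an extremal problem changes when linear-sized independent sets are forbidden. Its basic function is $\RT(n,K_k,o(n))$, the largest number of edges in a $K_k$-free graph on $n$ vertices with independence number $o(n)$. By~\cite{ES,Sz,BE,EHSSz}, it equals $(b_k+o(1))n^2$, where $b_k=\frac{k-3}{2(k-1)}$ for odd $k$ and $b_k=\frac{3k-10}{2(3k-4)}$ for even $k$. This paper concerns a counting problem in the same setting.

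\subsection{Edge-colorings with any number of colors}
Erd\H os and Rothschild~\cite{ER} asked for $F(n,r,k)$, the largest number of $r$-edge-colorings with no monochromatic $K_k$ that a graph on $n$ vertices admits. Alon, Balogh, Keevash and Sudakov~\cite{ABKS} showed that $F(n,r,k)=r^{\ex(n,K_k)}$ for $r=2,3$ and large $n$. For $r\ge4$ only a few cases have been solved; see~\cite{GPPS} for a recent account. Pikhurko, Staden and Yilma~\cite{PSY} proved that the exponent of $F(n,r,k)$ is always the value of a finite optimization problem.

Balogh, Liu and Sharifzadeh~\cite{BLS} introduced $\RF(r,k,m)$, the same maximum taken over $n$-vertex graphs with independence number at most $m$. Their main theorem on this function states that $\RF(2,3,o(n))=2^{o(n^2)}$ and
\begin{equation}\label{eq-BLS}
\RF(2,3t+i,o(n))=2^{\RT(n,K_{4t+i},o(n))+o(n^2)}\qquad(t\ge1,\ i\in\{1,2,3\}).
\end{equation}
They also sketched a proof that $\RF(3,3,o(n))=2^{n^2/4+o(n^2)}$, and raised the problem of determining $\RF(3,k,o(n))$. The other problem of~\cite{BLS}, on counting cliques, was taken up in~\cite{GJLS}, but we know of no later work on $\RF$.

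Our first result covers all $r$ and $k$. The following definition combines the optimization problem of~\cite{PSY} with the weighted cliques of~\cite{EHSSz,EHSSS}.

\begin{definition}\label{def-pattern}
An \emph{$r$-pattern} consists of a finite set $V$, a vertex coloring $c:V\to[r]$, and symmetric weights $w_i(uv)\in\{0,1/2,1\}$ for $i\in[r]$ and $u,v\in V$. We require that $w_i(uu)=0$, and that $w_i(uv)=1/2$ only if $c(u)=c(v)=i$.

Let $\omega_i$ be the maximum of $|X|+|Y|$ over all $X\subseteq Y\subseteq V$ such that all vertices of $X$ have color $i$, $w_i=1$ on all pairs in $X$, and $w_i>0$ on all pairs in $Y$. The pattern is \emph{$K_k$-free} if $\omega_i\le k-1$ for every $i$.

Put $\ell(uv)=\sum_iw_i(uv)$. Let $f$ be the piecewise linear function with $f(0)=0$ and $f(j)=\log j$ for all integers $j\ge1$. Define
\[
Q(r,k)=\sup\sum_{u,v\in V}\pi_u\pi_v\,f(\ell(uv)),
\]
where the supremum is over all $K_k$-free $r$-patterns and all probability vectors $\pi$ on $V$.
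\end{definition}

\begin{theorem}\label{thm-all}
For all integers $r\ge2$ and $k\ge3$,
\[
\RF(r,k,o(n))=2^{Q(r,k)n^2/2+o(n^2)}.
\]
Moreover, $Q(r,k)$ is attained by a pattern with fewer vertices than the $r$-color Ramsey number $R_r(k)$.
\end{theorem}

The upper bound needs a new argument even for $r=2$; see Remark~\ref{rmk-two}.

\subsection{Explicit values}
There is a natural candidate for three colors. If $k-1=4t$, take a balanced complete $3t$-partite graph and put a triangle-free graph with independence number $o(n)$ in each part. Use each color inside $t$ of the parts, and color the cross-edges arbitrarily. This gives $3^{(1-\frac{4/3}{k-1})n^2/2+o(n^2)}$ colorings. In view of~\eqref{eq-BLS} and~\cite{ABKS}, one might expect this to be optimal. For large $k$ it is not. Throughout the paper, let
\[
\beta=1-\log_32=0.3690702\ldots,\qquad \rho=\frac{11(1+8\beta-\beta^2)}{15(1+3\beta)}=1.32813\ldots.
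\]

\begin{theorem}\label{thm-three}
For every $k\ge3$,
\[
\RF(3,k,o(n))\le 3^{\left(1-\frac{\rho}{k-1}\right)\frac{n^2}{2}+o(n^2)}.
\]
Equality holds whenever $k\equiv1\pmod{22}$ and $k\ge45$.
\end{theorem}

The extremal construction has parts of two different sizes, arranged along the edges of a $5$-regular tripartite graph. We also settle the first case left open in~\cite{BLS}.

\begin{theorem}\label{thm-K4}
$\RF(3,4,o(n))=3^{\left(1-\frac{1-2\beta^2}{3-4\beta}\right)\frac{n^2}{2}+o(n^2)}=3^{(0.2612\ldots+o(1))n^2}$.
\end{theorem}

By the Gelfond-Schneider theorem $\beta$ is transcendental, whereas every $b_k$ is rational. So in the cases above, no identity $\RF(3,k,o(n))=3^{\RT(n,K_{k'},o(n))+o(n^2)}$ can hold. Finally, for any number of colors we find how $Q(r,k)$ approaches its trivial upper bound $\log r$.

\begin{theorem}\label{thm-many}
For every fixed $r\ge3$, we have $Q(r,k)=\log r-c_r/k+O(k^{-2})$, where
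\[
c_3=\rho\log3\qquad\text{and}\qquad c_r=\frac{(r-1+\sqrt2)^2}{r}\log\frac{r}{r-1}\quad\text{for }r\ge4.
\]
\end{theorem}

We do not obtain a closed form for $Q(r,k)$ for every pair $(r,k)$; see Section~\ref{sec-conc}.

\medskip
\noindent\textbf{Organization.} Section~\ref{sec-pre} collects the tools. Theorem~\ref{thm-all} is proved in Section~\ref{sec-all}, Theorems~\ref{thm-three} and~\ref{thm-many} in Section~\ref{sec-opt}, and Theorem~\ref{thm-K4} in Section~\ref{sec-K4}.

\medskip
\noindent\textbf{Notation.} Logarithms without a base are to base $2$. We write $N_G(v)$ for the neighborhood of $v$ in $G$, and $\alpha(G)$ for the independence number. For a vector $x$ and an index set $S$, let $x(S)=\sum_{u\in S}x_u$. The all-ones vector is $\one$. The notation $a\ll b$ means that $a$ is chosen sufficiently small in terms of $b$.

\section{Preliminaries}\label{sec-pre}
The statement $\RF(r,k,o(n))=2^{qn^2+o(n^2)}$ means that the lower and upper limits of $n^{-2}\log\RF(r,k,\delta n)$, as $n\to\infty$, both tend to $q$ as $\delta\to0$.

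We use three known results. The first is the Bollob\'as-Erd\H os construction, with its two sides placed on the same set of points of the sphere.

\begin{theorem}[\cite{BE}]\label{thm-BE}
For every $\ep>0$ there are a finite set $\Omega$, a triangle-free graph $\Gamma$ on $\Omega$ with $\alpha(\Gamma)\le\ep|\Omega|$, and a symmetric relation $\sim$ on $\Omega$ with the following properties. At least $(1/2-\ep)|\Omega|^2$ ordered pairs are related, and there are no edges $ab,a'b'$ of $\Gamma$ such that both $a$ and $b$ are related to both $a'$ and $b'$.
\end{theorem}

\begin{lemma}[{\cite[Lemma 3.1]{BLS}}]\label{lem-partition}
For every $r\ge2$ and $\xi>0$ there is $\delta>0$ such that the following holds. If an $n$-vertex graph $G$ with $\alpha(G)\le\delta n$ is edge-colored with color classes $F_1,\dots,F_r$, then there is a partition $V(G)=U_1\cup\dots\cup U_r$ with $\alpha(F_i[U_i])\le\xi n$ for all $i$.
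\end{lemma}

The third is Szemer\'edi's regularity lemma in the following standard form (see~\cite{KS}).

\begin{theorem}\label{thm-reg}
For every $\ep>0$ and $r$ there is $M$ such that the following holds for large $n$. Let $T_1,\dots,T_r$ be graphs on the same $n$-set, which is partitioned into $U_1,\dots,U_r$. Then there are $m\ge1/\ep$ disjoint sets $V_1,\dots,V_m$ of equal size at least $n/M$, each contained in some $U_i$, that cover all but at most $\ep n$ vertices, such that all but at most $\ep m^2$ pairs $(V_u,V_v)$ are $\ep$-regular in every $T_i$.
\end{theorem}

The usual symmetrization argument shows that our optimization problem is finite.

\begin{lemma}\label{lem-reduced}
The value $Q(r,k)$ is attained by a pattern with $|V|<R_r(k)$ and a positive vector $\pi$, such that $\ell(uv)\ge3/2$ for all $u\ne v$ and $\sum_v\pi_vf(\ell(uv))=Q(r,k)$ for all $u$.
\end{lemma}
\begin{proof}
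If $u\neq v$ and $\ell(uv)\le1$, then $f(\ell(uv))=0$, so the objective is affine when weight is moved between $u$ and $v$. Hence one of them can be deleted without loss. Once no such pair remains, assign to each pair a color in which it has positive weight. This coloring has no monochromatic $K_k$, so $|V|<R_r(k)$. By compactness the supremum is attained. Delete the vertices of weight zero. The last assertion is then the Lagrange condition.
\end{proof}

\section{Proof of Theorem~\ref{thm-all}}\label{sec-all}
We first replace each color class $F$ by a graph $T$ that almost contains it and comes from a small family. This is in the spirit of the container method~\cite{BMS,ST}, which was applied to the Erd\H os-Rothschild problem in~\cite{HJ}. Here the edges that witness the small independence number may be very sparse, so we build the graphs $T$ directly.

Fix $\theta,\zeta,\xi\in(0,1/4)$. Let $F$ and $T$ be graphs on the same $n$-set, and let $\cD$ be a family of vertex sets. Call a vertex $a$ \emph{$\cD$-poor} if there are $D\in\cD$ and a vertex $b$, possibly equal to $a$, such that the set $Z=D\cap N_T(a)\cap N_T(b)$ satisfies
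\[
|Z|\ge\zeta n\qquad\text{and}\qquad|Z\cap N_F(a)|<\theta|Z|.
\]
We say that $T$ \emph{fits} $F$ if, for every $\cD$ with $|\cD|\le\xi n$, fewer than $\zeta n$ vertices are $\cD$-poor.

\begin{lemma}\label{lem-container}
For large $n$ there is a family $\cT$ of at most $2^{2\xi n^2/\zeta^2}$ graphs on $[n]$ such that, for every graph $F$ on $[n]$, some $T\in\cT$ fits $F$ and satisfies $|E(F)\setminus E(T)|\le\theta n^2$.
\end{lemma}
\begin{proof}
Start with $T=K_n$. As long as $T$ does not fit $F$, take a family $\cD$ that shows this, and choose a set $Z_a$ as above for every $\cD$-poor vertex $a$. Delete from $T$ all edges $az$ with $a$ poor and $z\in Z_a$.

If $t$ edges are deleted in a round, then $\zeta^2n^2\le\sum_a|Z_a|\le2t$, and at most $\theta\sum_a|Z_a|\le2\theta t$ of them lie in $F$. So there are fewer than $\zeta^{-2}$ rounds, and at most $\theta n^2$ edges of $F$ are deleted in total.

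A round is determined by the current $T$, the family $\cD$, and the choice, for each vertex $a$, of either nothing or a pair $(D,b)$. This leaves at most $2^{\xi n^2}(n^2+1)^n\le2^{2\xi n^2}$ possibilities per round, including the empty round.
\end{proof}

The next lemma follows the embedding scheme of~\cite{EHSSz}. The difference is that all densities are measured in $T$, while the clique is found in the possibly much sparser graph $F$.

\begin{lemma}\label{lem-embed}
Let $\nu=\theta^{3k}$, $\ep\le\nu/(4k)$, $\xi\le\zeta\le\nu/(5M)$ and $n\ge k/\xi$, and suppose that $T$ fits $F$. Let $0\le x\le y\le k$, and let $V_1,\dots,V_y$ be disjoint sets of size at least $n/M$ that are pairwise $\ep$-regular in $T$ with density at least $2\theta$. Suppose that the pairs among $V_1,\dots,V_x$ have density at least $1/2+2\theta$ in $T$, and that $\alpha(F[V_j])\le\xi n/k$ for all $j\le x$. Then $K_{x+y}\subseteq F$.
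\end{lemma}
\begin{proof}
For $j=y,y-1,\dots,1$ in turn, we choose a vertex of $V_j$ if $j>x$, and an edge of $F[V_j]$ if $j\le x$. For $h\le j$, let $W_h$ be the common $F$-neighborhood in $V_h$ of the vertices chosen before step $j$. We maintain $|W_h|\ge\theta^{3(y-j)}|V_h|$. In particular, $\theta^2|W_h|\ge\nu|V_h|\ge5\zeta n$.

At step $j$, put $\cD=\{W_h:h<j\}$, and let $d_h$ be the density of $(V_j,V_h)$ in $T$. Let $A$ be the set of vertices $a\in W_j$ that are not $\cD$-poor and satisfy $|N_T(a)\cap W_h|\ge(d_h-\ep)|W_h|$ for all $h<j$. By regularity,
\[
|A|\ge\nu|V_j|-k\ep|V_j|-\zeta n>2\zeta n.
\]
If $j>x$, choose any $a\in A$. As $a$ is not poor, $|N_F(a)\cap W_h|\ge\theta^2|W_h|$ for all $h<j$.

Now let $j\le x$, and let $S$ be a maximal independent set of $F[A]$. Then $|S|\le\xi n/k$, so the family
\[
\cD'=\{N_F(s)\cap W_h:s\in S,\ h<j\}
\]
has at most $\xi n$ members. Hence some $a\in A\setminus S$ is not $\cD'$-poor. By maximality, $a$ has an $F$-neighbor $s\in S$. We choose the edge $as$.

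For $h<j$, each of $a$ and $s$ has at least $(1/2+\theta)|W_h|$ $T$-neighbors in $W_h$. Thus $|W_h\cap N_T(s)\cap N_T(a)|\ge2\theta|W_h|$. Since $s$ is not $\cD$-poor,
\[
|N_F(s)\cap W_h\cap N_T(a)|\ge\theta^2|W_h|.
\]
Since $a$ is not $\cD'$-poor, it follows that $|N_F(s)\cap W_h\cap N_F(a)|\ge\theta^3|W_h|$, as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-all}]
The last assertion is in Lemma~\ref{lem-reduced}. Write $Q=Q(r,k)$.

(Lower bound) Fix an optimal pattern and vector $\pi$, and take $\Omega,\Gamma,\sim$ from Theorem~\ref{thm-BE}. Split $n$ vertices into parts $V_u$ of size $\pi_un+O(1)$, and map each part to $\Omega$ as evenly as possible. We give each pair $ab$ of vertices a list of colors.
\begin{itemize}
\item If $a,b\in V_u$, the list is $\{c(u)\}$ when their images are adjacent in $\Gamma$, and is empty otherwise.
\item If $a\in V_u$, $b\in V_v$ and $u\ne v$, the list contains $i$ when $w_i(uv)=1$, and also when $w_i(uv)=1/2$ and the images of $a$ and $b$ are related by $\sim$.
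\end{itemize}
Let $G$ consist of the pairs with nonempty lists. Then $\alpha(G)\le(\ep+o(1))n$.

Color the edges of $G$ from their lists, and consider a clique of color $i$. It meets each $V_u$ in at most two vertices, and in two only if $c(u)=i$. Let $Y$ index the parts that it meets, and $X$ those that it meets twice. Then $w_i>0$ on pairs in $Y$, and $w_i=1$ on pairs in $X$ by Theorem~\ref{thm-BE}. So the clique has at most $\omega_i\le k-1$ vertices. The number of these colorings is at least $2^{(Q/2-\ep-o(1))n^2}$, and $\ep$ is arbitrary.

\medskip
(Upper bound) Given $\ep_0>0$, choose
\[
1/n\ll\delta\ll\xi\ll\zeta\ll1/M\ll\ep\ll\theta\ll\ep_0,1/r,1/k,
\]
where $M$ is large enough for Theorem~\ref{thm-reg}. Let $G$ be a graph on $[n]$ with $\alpha(G)\le\delta n$. Consider a coloring of $G$ with $K_k$-free color classes $F_1,\dots,F_r$. Lemma~\ref{lem-partition} gives a partition $U_1,\dots,U_r$ with $\alpha(F_i[U_i])\le\xi n/k$, and Lemma~\ref{lem-container} gives a graph $T_i\in\cT$ for each $F_i$. Call $(U_1,\dots,U_r,T_1,\dots,T_r)$ the \emph{type} of the coloring. There are at most $r^n2^{2r\xi n^2/\zeta^2}\le2^{\ep_0n^2}$ types.

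Fix a type that occurs, and apply Theorem~\ref{thm-reg} to it. Define a pattern on $[m]$ by setting $c(u)=i$ if $V_u\subseteq U_i$. If $(V_u,V_v)$ is irregular in some $T_i$, give $uv$ weight $0$ in all colors. Otherwise, let $d_i$ be its density in $T_i$ and put
\[
w_i(uv)=\begin{cases}0&\text{if }d_i<2\theta,\\ 1/2&\text{if }2\theta\le d_i<1/2+2\theta\text{ and }c(u)=c(v)=i,\\ 1&\text{otherwise.}\end{cases}
\]
This pattern is $K_k$-free. Indeed, if $\omega_i\ge k$, we may take $X\subseteq Y$ as in Definition~\ref{def-pattern} with $|X|+|Y|=k$. Lemma~\ref{lem-embed} then finds a $K_k$ of color $i$ in any coloring of this type.

For a pair $e$ of vertices of $G$, let $L(e)=\{i:e\in E(T_i)\}$. Consider a pair $(V_u,V_v)$ that is regular in all $T_i$. At most one color has weight $1/2$ on $uv$. By deleting at most $2r\theta|V_u||V_v|$ list entries between $V_u$ and $V_v$, we can ensure that colors of weight $0$ appear in none of these lists, and that a color of weight $1/2$ appears in at most half of them. Hence the average of $f(|L(e)|)$ between $V_u$ and $V_v$ is at most $f(\ell(uv))+2r\theta$. At most $3\ep n^2$ pairs $e$ are not covered in this way. Taking $\pi$ uniform in the definition of $Q$, we get
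\[
\sum_ef(|L(e)|)\le(Q/2+r\theta+3\ep\log r)n^2\le(Q/2+\ep_0)n^2.
\]
In a coloring of this type, at most $r\theta n^2$ edges $e$ have a color outside $L(e)$. These edges and their colors can be chosen in at most $2^{\ep_0n^2}$ ways. The other edges can be colored in at most $\prod_e2^{f(|L(e)|)}$ ways. Summing over all types, $G$ has at most $2^{(Q/2+3\ep_0)n^2}$ colorings with no monochromatic $K_k$.
\end{proof}

\begin{rmk}\label{rmk-two}
The upper bound for~\eqref{eq-BLS} in the arXiv version of~\cite{BLS} takes the weights from the densities of the coloring itself. A pair of clusters in which both colors have density close to $1/2$ is then charged only $2^{|V_u||V_v|/2}$ colorings. However, almost all of the $2^{|V_u||V_v|}$ colorings of a complete pair are of this kind.

Theorem~\ref{thm-all} closes this gap, after which the argument of~\cite{BLS} applies. For $r=2$ we have $f(\ell)=\min\{w_1,w_2\}$. Suppose that this minimum is $1$ on pairs in $X$ and positive on pairs in $Y\supseteq X$, where $|X|+|Y|=4t+i$. Keeping only the majority color in $X$ shows that some $\omega_j$ is at least $3t+i$. So a $K_{3t+i}$-free pattern has no such $(X,Y)$. The weighted Tur\'an theorem of~\cite{EHSSz} (see~\cite[Lemma 2.8]{BLS}), applied to its blow-ups, gives $Q(2,3t+i)\le2b_{4t+i}$.
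\end{rmk}

\section{Proof of Theorems~\ref{thm-three} and~\ref{thm-many}}\label{sec-opt}
Throughout this section, $K=k-1$. For a pattern, let $M_i$ be the matrix with entries $1-w_i(uv)$. Its diagonal entries are $1$.

\subsection{An inequality for one color}
The following lemma reduces a bound on one color class to inequalities between real numbers. Its proof adapts Erd\H os's degree-majorization proof of Tur\'an's theorem~\cite{Erd}.

\begin{lemma}\label{lem-peel}
Let $\lambda,\mu>0$ and $s=\sqrt{\lambda\mu}$. Fix a color $i$ of a pattern, and let $R=c^{-1}(i)$. Suppose that the vectors $x\ge0$, $A$ and $B$ on $V$ satisfy
\begin{itemize}
\item[(i)] $sx_u/2\le A_u-B_u\le sx_u$ for all $u\in V$;
\item[(ii)] $B(S)\le\lambda x(S)^2+\mu$ for all $S\subseteq V$;
\item[(iii)] $A(S)\le\lambda x(S)^2+2\mu$ for all $S\subseteq V$.
\end{itemize}
Then
\begin{equation}\label{eq-peel}
A(R)+B(V\setminus R)\le\lambda\,x^{\mathsf T}M_ix+\mu\,\omega_i.
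\end{equation}
\end{lemma}
\begin{proof}
Only $(V,R,w_i)$ matters, and we drop the index $i$. We use induction on $|V|$, the empty case being trivial. Put $\tau=s/(2\lambda)$, so that $2\lambda\tau=s$ and $2s\tau=\mu$. Let $d(u)=(Mx)_u$, and choose a vertex $v$ that minimizes $d(v)-\tau1_R(v)$. Define
\[
S=\{u:w(uv)=0\},\qquad S'=\{u:w(uv)=1/2\},\qquad m=x(S),\qquad h=x(S').
\]
Then $v\in S$ and $d(v)=m+h/2$. Also put $p=x(S\cap R)$ and $q=x(S\setminus R)$. Deleting $S$ decreases $x^{\mathsf T}Mx$ by
\begin{equation}\label{eq-drop}
\sum_{u\in S}x_u\Big(2d(u)-\sum_{u'\in S}M_{uu'}x_{u'}\Big)\ge\sum_{u\in S}x_u\max\{d(u),\,2d(u)-m\}.
\end{equation}
It decreases the left side of~\eqref{eq-peel} by $L=A(S\cap R)+B(S\setminus R)$. By (i)--(iii),
\begin{equation}\label{eq-L}
L\le B(S)+sp\le\lambda m^2+\mu+sp,\qquad L+sq/2\le A(S)\le\lambda m^2+2\mu.
\end{equation}

\textbf{Case 1:} $v\notin R$ or $h\ge2\tau$. By the choice of $v$, we have $d(u)\ge m+\tau1_R(u)$ for all $u$. So~\eqref{eq-drop} is at least $m^2+2\tau p$. Deleting $S$ decreases $\omega$ by at least $1$, since $v$ can be added to any remaining $Y$. Thus the right side of~\eqref{eq-peel} decreases by at least $\lambda m^2+sp+\mu\ge L$, and we are done by induction.

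\textbf{Case 2:} $v\in R$ and $h<2\tau$. Delete $S$, remove $S'$ from $R$, and raise to $1$ every weight $1/2$ on a pair that meets $S'$. Raising weights does not increase $x^{\mathsf T}Mx$. Any admissible $(X,Y)$ in the new structure is admissible in the old one, and $v$ can be added to both $X$ and $Y$. So $\omega$ decreases by at least $2$.

By (i), the left side of~\eqref{eq-peel} decreases by at most $L+sh$. By the choice of $v$, we have $d(u)\ge m+h/2$ on $R$ and $d(u)\ge m+h/2-\tau$ outside $R$. Hence~\eqref{eq-drop} is at least $p(m+h)+q(m+h/2-\tau)$. It remains to check that
\[
L+sh\le\lambda\big(m^2+ph+q(h/2-\tau)\big)+2\mu.
\]
Both sides are affine in $h$. At $h=2\tau$ and $h=0$, this is the first and the second inequality of~\eqref{eq-L}, respectively.
\end{proof}

\subsection{Three colors}
For a $3$-pattern, let $D$ be the matrix with $D_{uv}=1-f(\ell(uv))/\log3$. Thus $D_{uu}=1$, and
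\[
D_{uv}=0,\ \ \tfrac\beta2,\ \ \beta,\ \ \tfrac{1+\beta}2\qquad\text{when}\qquad\ell(uv)=3,\ \ \tfrac52,\ \ 2,\ \ \tfrac32,
\]
respectively. Define $g=g(k)$ by $Q(3,k)=(1-1/g)\log3$. If a $K_k$-free pattern has a vector $x\ge0$ with $Dx=\one$, then taking $\pi=x/x(V)$ shows that $g\ge x(V)$.

Conversely, take the optimal pattern of Lemma~\ref{lem-reduced} and put $x=g\pi$. Then $Dx=\one$, $0<x_u\le1$ and $x(V)=x^{\mathsf T}Dx=g$. For $u\ne v$ we have $\ell(uv)\ge3/2$, and hence $D_{uv}\ge\beta(3-\ell(uv))$. With $\gamma=3\beta-1$, this gives
\begin{equation}\label{eq-linear}
x^{\mathsf T}Dx\ge\beta\sum_{i=1}^3x^{\mathsf T}M_ix-\gamma\sum_ux_u^2.
\end{equation}

We need the following constants:
\begin{gather*}
x_*=\frac{1-\beta}{1+8\beta-\beta^2}=0.1653228\ldots,\qquad
\mu=\frac5{22}\big(1+(1-\beta)x_*\big)=\frac1{3\rho}=0.2509788\ldots,\\
\eta=4\mu-1=0.0039155\ldots,\qquad\kappa=1-2\beta-\beta^2=0.1256466\ldots,\\
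\gamma=0.1072107\ldots,\qquad s=\sqrt{\beta\mu}=0.3043498\ldots.
\end{gather*}

\begin{construction}\label{con-five}
Let $K=22j$ with $j\ge2$. Let $\Lambda$ be the graph on $\mathbb Z_{6j}$ that consists of all pairs with difference $\pm1$ or $\pm2$, together with the pairs $\{z,z+5\}$ for even $z$. It is $5$-regular, and it is properly colored by residues modulo $3$. Each color class has $2j$ vertices, so any two classes span $5j$ edges.

For every edge $e$ of $\Lambda$, the pattern has two vertices $e^+$ and $e^-$. Both get the color $i$ that does not appear on the ends of $e$, and we set $w_i(e^+e^-)=0$. If distinct edges $e$ and $e'$ share an end of color $i$, we set $w_i(e^-e'^-)=0$. All other weights between distinct vertices are $1$.
\end{construction}

In color $i$, this pattern is a complete multipartite graph. It has $5j$ classes $\{e^+,e^-\}$ of vertex color $i$. Its other classes contain no vertex of color $i$: they are $10j$ singletons $\{e^+\}$, and $2j$ classes that come from stars of $\Lambda$. Hence $\omega_i=2\cdot5j+10j+2j=K$.

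Give every $e^-$ the weight $x_*$, and every $e^+$ the weight $y_*=1-\beta x_*$. Since $y_*+\beta x_*=1$ and $(1+8\beta)x_*+\beta y_*=1$, we have $Dx=\one$. Therefore
\begin{equation}\label{eq-lower}
g(22j+1)\ge15j(x_*+y_*)=66j\mu=K/\rho.
\end{equation}

The matching upper bound comes from the next lemma.

\begin{lemma}\label{lem-dual}
There are functions $A,B:[0,1]\to\mathbb R$ with $A(x)+2B(x)=2x+\gamma x^2$ such that
\begin{itemize}
\item[(i)] $sx/2\le A(x)-B(x)\le sx$ for all $x\in[0,1]$,
\end{itemize}
and such that, for all $x_1,\dots,x_m\in[0,1]$ with sum $T$,
\begin{itemize}
\item[(ii)] $\sum_jB(x_j)\le\beta T^2+\mu$;
\item[(iii)] $\sum_jA(x_j)\le\beta T^2+2\mu$.
\end{itemize}
\end{lemma}
\begin{proof}
Put $b=0.608$ and $B_1(x)=(1-\beta)x-\eta/2-\kappa x^2/2$. Call $x$ \emph{large} if $x\ge0.83$, and \emph{small} otherwise. Define
\[
B(x)=\begin{cases}\max\{bx,B_1(x)\}&\text{if $x$ is small},\\ \beta x^2+\mu&\text{if $x$ is large},\end{cases}\qquad A(x)=2x+\gamma x^2-2B(x).
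\]
Since $(\kappa+10\beta)x_*=1-\beta$, we have $B_1'(x_*)=10\beta x_*$ and $5B_1(x_*)=25\beta x_*^2+\mu$. By concavity,
\begin{equation}\label{eq-tangent}
B_1(x)\le10\beta x_*x-\sigma,\qquad\text{where }5\sigma=25\beta x_*^2-\mu=0.0012\ldots>0.
\end{equation}
As $b<10\beta x_*<0.611$, it follows that $B(x)\le0.611x$ for small $x$. Also, for all $x$,
\begin{equation}\label{eq-bump}
B_1(x)-bx\le\frac{(1-\beta-b)^2}{2\kappa}-\frac\eta2<0.000135.
\end{equation}
For large $x$ we have $2sx\le B(x)\le(\beta+\mu)x<0.6201x$, and $2sx>bx+0.0005$. Hence $B(x)\ge\max\{bx,B_1(x)\}$ on all of $[0,1]$. With $a=2-2b=0.784$, this says that
\begin{equation}\label{eq-A}
A(x)\le ax+\gamma x^2\qquad\text{and}\qquad A(x)\le P(x):=\eta+2\beta x+\beta(1-\beta)x^2.
\end{equation}

(i) We have $A(x)-B(x)=2x+\gamma x^2-3B(x)$. By the bounds above, this is at most $0.284x$. It is at least $0.167x$ for small $x$, and at least $0.2x$ for large $x$.

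(ii) Suppose first that some $x_j$ is large. For this term alone, equality holds. Each further term $x$ increases the right side by at least $1.66\beta x+\beta x^2$. This is at least $B(x)$, because $1.66\beta>0.611$ and $1.66\beta\cdot0.83>\mu$.

Now suppose that all terms are small, and that exactly $t$ of them satisfy $B(x_j)>bx_j$. If $t\ge5$, then~\eqref{eq-tangent} gives
\[
\sum_jB(x_j)\le10\beta x_*T-5\sigma\le\beta T^2+25\beta x_*^2-5\sigma=\beta T^2+\mu.
\]
If $t\le4$, then~\eqref{eq-bump} and $b^2/(4\beta)<0.25041$ give
\[
\sum_jB(x_j)\le bT+0.00054\le\beta T^2+\frac{b^2}{4\beta}+0.00054<\beta T^2+\mu.
\]

(iii) Suppose first that all terms are small, and write $T=0.83+t$. By convexity, $\sum_jx_j^2\le0.83^2+t^2$. So by~\eqref{eq-A},
\[
\beta T^2+2\mu-\sum_jA(x_j)\ge(0.2618\ldots)t^2-(0.1713\ldots)t+0.0316\ldots.
\]
This quadratic has negative discriminant, so it is positive.

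Now suppose that $x_1=y$ is large, and let $t=T-y$. Expanding gives
\[
\beta(y+t)^2+2\mu-A(y)=P(t)+(y-1+\beta t)^2.
\]
So it suffices to show that $\sum_{j\ge2}A(x_j)\le P(t)$. If $x_j\le0.1$ for all $j\ge2$, then
\[
\sum_{j\ge2}A(x_j)\le(a+0.1\gamma)t\le0.795t\le\Big(2\beta+2\sqrt{\eta\beta(1-\beta)}\Big)t\le P(t).
\]
Otherwise, start with a term $x_j>0.1$, for which $A(x_j)\le P(x_j)$, and add the others one at a time. Adding a term $x$ increases $P$ by at least
\[
\big(2\beta+0.2\beta(1-\beta)\big)x+\beta(1-\beta)x^2\ge ax+\gamma x^2\ge A(x),
\]
since $2\beta+0.2\beta(1-\beta)=0.7847\ldots$ and $\beta(1-\beta)>\gamma$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-three}]
Take the optimal pattern and the vector $x$ from~\eqref{eq-linear}. By Lemma~\ref{lem-dual}, we may apply Lemma~\ref{lem-peel} to each color, with $\lambda=\beta$, $A_u=A(x_u)$ and $B_u=B(x_u)$. Every vertex has exactly one of the three colors, so summing gives
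\[
\sum_u(2x_u+\gamma x_u^2)\le\beta\sum_{i=1}^3x^{\mathsf T}M_ix+3\mu K.
\]
Together with~\eqref{eq-linear}, this yields $g=2x(V)-x^{\mathsf T}Dx\le3\mu K=K/\rho$. By~\eqref{eq-lower}, equality holds when $22\mid K$ and $K\ge44$. Now apply Theorem~\ref{thm-all}.
\end{proof}

\subsection{More colors}
\begin{proof}[Proof of Theorem~\ref{thm-many}]
For $r=3$, the result follows from Theorem~\ref{thm-three}, since $Q(3,k)$ is non-decreasing in $k$. Let $r\ge4$, and put $\sigma=r-1+\sqrt2$ and $\Delta=\log\frac r{r-1}$.

(Upper bound) We have $\log r-f(\ell)\ge(r-\ell)\Delta$ for all $0\le\ell\le r$. For $\ell\ge1$ this follows from concavity, and for $\ell\le1$ it follows from $r\ge(\frac r{r-1})^r$. So an optimal pattern satisfies
\[
\log r-Q(r,k)\ge\Delta\sum_i\pi^{\mathsf T}M_i\pi.
\]
Apply Lemma~\ref{lem-peel} with $x=\pi$, $\lambda=1$, $s=\sigma/(rK)$, $\mu=s^2$, $B=2s\pi$ and $A=2\sqrt2s\pi$. Its hypotheses hold by the AM-GM inequality. Summing over the colors gives
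\[
\sum_i\pi^{\mathsf T}M_i\pi\ge2s\sigma-rs^2K=\frac{\sigma^2}{rK}.
\]
Hence $Q(r,k)\le\log r-c_r/K$.

(Lower bound) For large $K$, take disjoint sets $I$ and $J$ with $|I|=\lfloor K/(\sqrt2\sigma)\rfloor$ and $|J|=\lfloor(r-1)K/\sigma\rfloor$. The vertices of color $i$ are the vectors $z$ of length $r$ with $z_i\in I$ and all other coordinates in $J$. Let $w_i(zz')$ be $1$ if $z_i\ne z_i'$, and $0$ otherwise. Then $\omega_i\le2|I|+|J|\le K$.

Let $\pi$ be uniform. Two independent random vertices agree in a given coordinate with probability
\[
\frac1{r^2|I|}+\frac{(r-1)^2}{r^2|J|}=\frac{\sigma^2}{r^2K}+O(K^{-2}),
\]
and they agree in two or more coordinates with probability $O(K^{-2})$. Therefore $Q(r,k)\ge\log r-c_r/K-O(K^{-2})$.
\end{proof}

\section{Proof of Theorem~\ref{thm-K4}}\label{sec-K4}
We keep the notation $D$ and $g=g(4)$ from Section~\ref{sec-opt}. Put
\[
\beta'=\frac{1+\beta}2,\qquad y_0=\frac{1-\beta}{1-2\beta^2}=0.8671\ldots,\qquad x_0=\frac{1-2\beta}{1-2\beta^2}=0.3599\ldots.
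\]
Then $y_0+\beta x_0=x_0+2\beta y_0=1$. By Theorem~\ref{thm-all}, we must show that $g$ equals
\[
g_0:=2y_0+x_0=\frac{3-4\beta}{1-2\beta^2}=2.0942\ldots.
\]

\begin{proof}[Proof of Theorem~\ref{thm-K4}]
(Lower bound) Take vertices $u,v,t$ with colors $1,2,1$. Let $w_1(tu)=w_2(tv)=0$, and let all other weights between distinct vertices be $1$. This pattern is $K_4$-free, and $x=(y_0,y_0,x_0)$ satisfies $Dx=\one$. So $g\ge g_0$.

\medskip
(Upper bound) Take the optimal pattern of Lemma~\ref{lem-reduced} and $x=g\pi$. Say that a pair of distinct vertices \emph{misses} $i$ if its weight in color $i$ is $0$. Each pair misses at most one color, because $\ell\ge3/2$. Since the pattern is $K_4$-free:
\begin{itemize}
\item[(a)] for each $i$, any four vertices contain a pair that misses $i$;
\item[(b)] any three vertices that include one of color $i$ contain a pair that misses $i$;
\item[(c)] $w_i\le1/2$ on pairs of vertices of color $i$.
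\end{itemize}
A pair that misses a color has $D$-entry at least $\beta$. By (c), two vertices of the same color have entry at least $\beta/2$, and they have entry $\beta'$ if they miss a color other than their own. We will use the following observation:
\begin{equation}\label{eq-cert}
\text{if }z\ge0\text{ and }Dz\ge\one,\text{ then }g\le x^{\mathsf T}Dz=z(V).
\end{equation}

Suppose first that all vertices have color $1$. By (b), (c) and the Motzkin-Straus theorem~\cite{MS}, we have $x^{\mathsf T}M_1x\ge3g^2/4$. For $i=2,3$, the same theorem and (a) give $x^{\mathsf T}M_ix\ge\max\{g^2/3,\sum_ux_u^2\}$. By~\eqref{eq-linear}, $g\ge(\frac{3\beta}4+\frac{1-\beta}3)g^2$, so $g<2.06$. From now on, we assume that at least two vertex colors occur.

\textbf{Case 1:} Some pair $uv$ with $c(u)\ne c(v)$ misses no color. Say $c(u)=1$ and $c(v)=2$. Let $W=V\setminus\{u,v\}$. If $W=\emptyset$ then $g=2$, so assume $W\ne\emptyset$. For $t\in W$, (b) shows that one of $tu,tv$ misses $1$ and the other misses $2$. Consequently $c(t)\ne3$ by (b), and every pair in $W$ misses $3$ by (a).

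Call $t\in W$ \emph{aligned} if $tu$ misses $1$ and $tv$ misses $2$. There is at most one aligned vertex. Indeed, if $t$ and $t'$ are aligned, then $\{t,t',v\}$ violates (b) when $c(t)=1$, and $\{t,t',u\}$ violates (b) when $c(t)=2$. If $t$ is not aligned, then $D_{tu}+D_{tv}\ge\beta+\beta'$.

Pick $t_0\in W$, taking the aligned vertex if there is one. Let $z_u=z_v=y_0$, $z_{t_0}=x_0$, and $z=0$ elsewhere. Since $(\beta+\beta')y_0+\beta x_0>1.04$, we have $Dz\ge\one$. So $g\le g_0$ by~\eqref{eq-cert}.

\textbf{Case 2:} Case 1 does not hold, but some pair $uv$ misses no color. Say $c(u)=c(v)=1$. Let $W\ne\emptyset$ be the set of vertices whose color is not $1$. For $t\in W$, (b) shows that one of $tu,tv$ misses $1$ and the other misses $c(t)$.

Let $p\notin\{u,v\}$ have color $1$. By (b), one of $pu,pv$ misses $1$. We claim that the other misses $2$ or $3$. Suppose not, and take $t\in W$; say $c(t)=2$ and $tu$ misses $1$. By (a), applied to $\{u,v,p,t\}$, the pair $tp$ misses $3$. Then no pair in $\{t,u,p\}$ misses $2$, contrary to (b). This proves the claim, and so $D_{pu}+D_{pv}\ge\beta+\beta'$.

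If $W=\{t\}$, let $z_u=z_v=0.8$, $z_t=0.45$, and $z=0$ elsewhere. Since $0.8(\beta+\beta')+0.45\beta>1$, we have $Dz\ge\one$, and so $g\le2.05$.

Suppose that $|W|\ge2$. We have seen that for every vertex $p\notin\{u,v\}$, exactly one of $pu,pv$ misses $1$. If $t\in W$ and $tu$ misses $1$, then $pu$ misses $1$ for no other vertex $p$. Otherwise $tp$ misses $1$ by (b) for $\{v,t,p\}$, and then no pair in $\{u,t,p\}$ misses $c(t)$. The same holds with $u$ and $v$ exchanged. Hence $|W|=2$ and $V=\{u,v\}\cup W$. Every row of $D$ then has sum at least $1+5\beta/2$, and~\eqref{eq-cert} gives $g\le4/(1+5\beta/2)<2.09$.

\textbf{Case 3:} Every pair misses a color. With $m=|V|$,~\eqref{eq-cert} gives $g\le m/(1+(m-1)\beta)$. This is less than $2.02$ if $m\le5$. Suppose for a contradiction that $m\ge6$.

\begin{claim}\label{cl-many}
If $c(u)\ne c(v)$ and $uv$ does not miss $c(v)$, then at least $m-2$ vertices have color $c(v)$.
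\end{claim}
\begin{proof}
Say $c(v)=1$. Let $N$ be the set of vertices $t\ne v$ such that $tv$ does not miss $1$. By (b), all pairs in $N$ miss $1$. As $u\in N$, (b) for the color $c(u)$ gives $|N|\le2$. So $L=V\setminus(N\cup\{v\})$ has at least $m-3\ge3$ vertices.

Suppose that some $t\in L$ has another color, say $2$, and take two further vertices $t',t''\in L$. By (b), both $tt'$ and $tt''$ miss $2$. By (a), applied to $\{v,t,t',t''\}$, the pair $t't''$ misses $3$. Now the triples $\{t,t',t''\}$, $\{v,t',t''\}$ and $\{v,t,t'\}$ show, by (b), that $c(t')$ is none of $1$, $2$ and $3$. This is absurd, so all of $L$ has color $1$.
\end{proof}

A pair of differently colored vertices does not miss both of their colors. So by Claim~\ref{cl-many}, some color, say $1$, appears on at least $m-2\ge4$ vertices. Let $u$ have another color. Since $c(u)$ appears on at most two vertices, the claim shows that $uv$ misses $c(u)$ for every $v$ of color $1$. By (b), all pairs of vertices of color $1$ then miss $1$. Four such vertices violate (a) for color $2$, a contradiction.
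\end{proof}

\section{Concluding remarks}\label{sec-conc}
\subsection{The remaining cliques for three colors}
For every $k\ge45$, Theorem~\ref{thm-three} and monotonicity give
\[
\frac{22}{\rho}\left\lfloor\frac{k-1}{22}\right\rfloor\le g(k)\le\frac{k-1}{\rho}.
\]
Theorem~\ref{thm-all} makes each $g(k)$ a finite computation, but we have no closed form that covers all $k$. The smallest case that we have not evaluated is $k=5$, where $3\le g(5)\le4/\rho<3.012$.

\subsection{Triangles}
Reserving one color for the insides of the parts and using~\cite{PSY}, one gets
\[
\RF(r,3,o(n))\ge F(n,r-1,3)\,2^{o(n^2)}.
\]
This is tight for $r=2,3$ by the results of~\cite{BLS}. It is also tight for $r=4$. In a $K_3$-free $4$-pattern, $w_i$ is the indicator of a triangle-free graph that avoids the vertices of color $i$. Thus $\ell\le3$, and so $f(\ell)\le\frac\ell3\log3$. If $p_i$ is the total weight of the vertices of color $i$, then the Motzkin-Straus theorem gives
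\[
Q(4,3)\le\frac{\log3}{6}\sum_{i=1}^4(1-p_i)^2\le\frac{\log3}2.
\]
Hence $\RF(4,3,o(n))=3^{n^2/4+o(n^2)}$. It would be interesting to know whether the bound is tight for every $r$. If it is, then a closed form for $Q(r,3)$ would asymptotically solve the Erd\H os-Rothschild problem for triangles.

\end{document}
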